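# A sharp angle criterion for Koszulity, from permutads to Feynman categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markl proved that the terminal permutad and the terminal $\mathtt{Per}$-operad are Koszul. Kaufmann and Ward extended this to all cubical Feynman categories. We show that these results are the boundary case of an inequality: a quadratic groupoid-coloured operad is Koszul whenever its two relation subspaces in weight three meet at an angle of at least $60^\circ$. The bound is optimal, already for permutads and for $\mathtt{Per}$-operads, and we find the optimal bound for Koszulity up to each weight. We also show that the polytopes hidden in the minimal models of cubical Feynman categories are exactly the nestohedra.

## 1. Introduction

### Previous results

Markl [M, Theorems A and B] proved that the terminal permutad and the terminal operad of the operadic category $\mathtt{Per}$ are Koszul. Their minimal models are the cellular chains of permutohedra and of associahedra. Ward [W], Batanin–Markl–Obradović [BMO] and Batanin–Markl [BM] proved similar results for several categories of connected graphs.

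To my knowledge, the most general theorem of this kind is that of Kaufmann and Ward [KW]: *in characteristic zero, every cubical Feynman category is Koszul.* Cubicality is a set-theoretic condition in every degree $n$. It asks that $S_n$ permute the complete factorizations of each morphism of degree $n$ freely and transitively. Their proof does not produce polytopes.

Individual non-cubical examples have been treated by Gröbner bases [St] and by distributive laws [KW2]. The usual general methods need either a suitable monomial order [DK] or the homology of posets of all ranks [V].

### New results

For subspaces $A,B$ of a finite-dimensional Hilbert space, with orthogonal projections $p_A,p_B$, put
$$c(A,B)=\|p_Ap_B-p_{A\cap B}\|.$$
This is the cosine of the smallest nonzero principal angle between them, or $0$ if there is none.

Let $P=F(E)/(R)$ be a quadratic operad over $\mathbb C$, coloured by a groupoid. This setting includes quadratic permutads, $\mathtt{Per}$-operads and linear Feynman categories. Precise conventions are in §2.

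Fix input and output colours. Let $H_m$ be the space of $E$-decorated trees with $m$ vertices, placed one on each of $m$ levels. For $1\le i<m$, let $L_i\subset H_m$ be spanned by

- the relations $R$ placed on levels $i,i+1$, and
- the differences of two trees related by interchanging the levels $i,i+1$ of two non-adjacent vertices.

An invariant inner product on $E$ induces one on $H_m$. Having chosen it, define
$$c(P)=\sup c(L_1,L_2),$$
the supremum being over the spaces $H_3$. Put $c_n=1/(2\cos(\pi/n))$. This sequence decreases to $1/2$.

**Theorem 1.** *Let $n\ge3$.*

*(a) If $c(P)<c_n$, then $P$ is Koszul in all weights $\le n$. In particular, **if $c(P)\le 1/2$, then $P$ is Koszul.***

*(b) More generally, $P$ is Koszul in all weights $\le n$ if each $H_m$ with $m\le n$ has some inner product for which $c(L_i,L_{i+1})<c_n$ for all $i$, and $c(L_i,L_j)=0$ for $|i-j|\ge2$.*

*(c) For each $n\ge4$ there are a binary quadratic permutad and a binary quadratic $\mathtt{Per}$-operad with $c(P)=c_n$ that are not Koszul in weight $n$. So these thresholds are optimal, and $1/2$ cannot be replaced by any larger number.*

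Markl's two terminal objects have $c(P)=1/2$ exactly.

For set operads the criterion is combinatorial. Each operation $\varphi$ of weight three has a bipartite graph $G(\varphi)$, whose vertices are its two-step factorizations and whose edges are its three-step factorizations. Details are in §6.

**Corollary 2.** *A quadratic set operad is Koszul over every field of characteristic zero in each of the following cases.*

1. *For some positive weighting of the generators, every $G(\varphi)$ has normalized second singular value at most $1/2$.*
2. *The three-step factorizations in weight three have no automorphisms, and each $G(\varphi)$ is a hexagon, a path with three edges, a complete bipartite graph, or the incidence graph of a projective plane.*
3. *For every operation, of weight $m$ say, $S_m$ acts on its complete factorizations, not necessarily freely, and the orbits of $(i\ i{+}1)$ are the $i$-adjacency classes.*

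Case 3 contains the Kaufmann–Ward theorem and removes its freeness hypothesis. Cases 1 and 2 involve weight three only. Case 2 applies to categories that fail to be Koszul in some positive characteristic, so it reaches beyond characteristic-free rewriting arguments. Case 1 also covers the commutative operad and the operads of non-connected graphs, which are not cubical (§6).

Our last result extends the polytopal part of Markl's theorems.

**Theorem 3.** *Let $\varphi$ be an operation of weight $n\ge1$ in a cubical Feynman category. The $\varphi$-component of the minimal model is isomorphic to the cellular chain complex of a nestohedron of dimension $n-1$. The nestohedron of every connected building set occurs in this way.*

### Sources of the method

The use of angles to prove vanishing theorems comes from Garland [G], Dymara–Januszkiewicz [DJ], Kassabov [K] and Grinbaum-Reizes–Oppenheim [GO]. Section 3 is a self-contained version of their linear algebra for a chain of subspaces. The constant $1/2$ also appears in spectral gap criteria for spin chains [FNW] and path complexes [LLO]. The link between Koszulity and distributivity is Backelin's (see [PP]). Levelled trees were used for Koszul duality by Fresse [F]. I have not seen the angle method used as a Koszulity criterion for algebras or operads.

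## 2. Levelled forests

Let $\mathcal V$ be a small groupoid of colours with finite automorphism groups. Let $\mathcal S$ be the free symmetric monoidal groupoid on $\mathcal V$; its objects are finite lists of colours. A *collection* $E$ consists of vector spaces $E(X;v)$, functorial in $X\in\mathcal S$ and $v\in\mathcal V$. We use $\mathcal V$-coloured operads as in [W, KW].

The free operad $F(E)$ is graded by *weight*, the number of vertices. A quadratic operad is $P=F(E)/(R)$, where $R\subset F^{(2)}(E)$ is a subcollection. Throughout, $E$ lies in homological degree zero and all the spaces $H_m$ are assumed finite-dimensional.

We call $P$ *Koszul in weight $m$* if the weight $m$ part of the bar construction $BP$ has homology only on trees with $m$ vertices. This top homology forms the cooperad $P^{¡}$. As usual, Koszulity in all weights is equivalent to $\Omega(P^{¡})\to P$ being a minimal model [LV, §7.4], [W]. That is the form used in [M], while [KW] uses the linear dual of our definition.

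### Bimodules

An $\mathcal S$-bimodule $M$ consists of spaces $M(X,Y)$, functorial in a source list $X$ and a target list $Y$. Put
$$(M\otimes N)(X,Z)=\bigoplus_{[Y]}\big(M(Y,Z)\otimes_{\mathbb C}N(X,Y)\big)_{\operatorname{Aut}Y}.$$
The unit is $\mathbf 1=\mathbb C[\mathcal S]$. The product is exact in each variable, because the groups are finite.

Invariant inner products on $M$ and $N$ induce one on $M\otimes N$. Distinct summands are orthogonal, and on each summand
$$\langle[a],[b]\rangle=\sum_{g\in\operatorname{Aut}Y}\langle ga,b\rangle .$$
This construction is associative. Up to a scalar on each summand, it identifies coinvariants isometrically with invariants. Hence, for a bimodule endomorphism $f$,
$$(1\otimes f\otimes1)^*=1\otimes f^*\otimes1,\qquad \|1\otimes f\otimes 1\|\le\|f\|,\tag{1}$$
where norms are suprema over components.

### Forests

Let $W(X,Y)$ be the space of forests from $X$ to $Y$ with exactly one vertex, decorated by $E$. Explicitly, it is the orthogonal sum of the spaces $E(X_0;y)$ over the entries $y$ of $Y$, the sublists $X_0\subset X$, and the isomorphisms $X\setminus X_0\to Y\setminus y$.

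Then $W^{\otimes m}$ is the space of decorated forests with one vertex on each of $m$ levels, and $H_m=W^{\otimes m}(X,v)$. For levelled forests $t,t'$ with decorations $a,b$, the inner product is
$$\langle[t,a],[t',b]\rangle=\sum_{g:t\to t'}\langle ga,b\rangle.\tag{2}$$
The sum is over isomorphisms of levelled coloured forests fixing source and target. Such an isomorphism includes a morphism of $\mathcal V$ on each edge.

The bimodule $W^{\otimes2}$ is the orthogonal sum of two parts. In the *connected* part the two vertices are joined by an edge. In the *parallel* part they are not, and interchanging their levels is an involution $s$, which is unitary by (2).

Let $L\subset W^{\otimes 2}$ be given by $R$ on the connected part and by $\operatorname{im}(1-s)$ on the parallel part. Then
$$L_i=W^{\otimes(i-1)}\otimes L\otimes W^{\otimes(m-i-1)}.$$

### Reduction to distributivity

In $H_m$ put
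$$I_j=L_1\cap\dots\cap L_j,\qquad D_j=L_j+\dots+L_{m-1}.$$
Empty intersections are $H_m$, and empty sums are $0$.

**Proposition 4.** *Suppose that in every $H_m$ with $m\le n$, and for all $1\le j<m$,*
$$I_{j-1}\cap(L_j+D_{j+1})=(I_{j-1}\cap L_j)+(I_{j-1}\cap D_{j+1}).\tag{3}$$
*Then $P$ is Koszul in all weights $\le n$.*

*Proof.* Consider the graded linear category $\mathcal A=\big(\bigoplus_mW^{\otimes m}\big)/(L)$.

Any two levellings of a forest are related by interchanges of consecutive parallel vertices. So the parallel relations simply forget the levels. The two ends of any internal edge can be put on consecutive levels, so the connected relations then impose the operadic ideal $(R)$. Thus $\mathcal A$ is the category of forests of $P$-operations. For a collection $M$, the composition product $M\circ P$ therefore equals $M\otimes\mathcal A$.

Fix an output colour $v$. Every $(M\otimes\mathcal A)(-,v)$ is a projective right $\mathcal A$-module, since representations of $\mathcal S$ are semisimple. We compute $\operatorname{Tor}^{\mathcal A}(\mathbf 1(-,v),\mathbf 1)$ in two ways.

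First, the augmented bar complex $BP\circ P$ is a complex of such modules, and it is acyclic in positive weights. We recall the standard argument. The complex is spanned by trees decorated by positive-weight elements of $P$, in which some uppermost vertices are marked as belonging to the right factor. Filter by the total number of vertices; this filtration is finite in each weight. The associated graded differential marks one more uppermost vertex. For a fixed nontrivial tree this gives the augmented complex of a simplex, tensored with the decorations. It is acyclic, and stays so after taking coinvariants of a finite group.

Applying $-\otimes_{\mathcal A}\mathbf 1$ to this resolution shows that the Tor groups are the homology of $BP(-;v)$.

Second, let $K_0=\mathbf 1$, $K_1=W$, and $K_j=\bigcap_iL_i\subset W^{\otimes j}$ for $j\ge2$. Consider the Koszul complex $K_\bullet\otimes\mathcal A$ with output $v$. By exactness of $\otimes$, its term of degree $j$ and weight $m$ is
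$$K_j\otimes\mathcal A_{m-j}=I_{j-1}/(I_{j-1}\cap D_{j+1}).$$
The differential is induced by the inclusions of the $I_j$. For $m\ge1$ the complex is exact at $j=0$ and $j=m$. For $0<j<m$ its homology is the left side of (3) modulo the right side.

So the Koszul complex is a projective resolution of $\mathbf 1(-,v)$ in weights $\le n$. It can be completed to a resolution by adding generators of weight greater than $n$. Applying $-\otimes_{\mathcal A}\mathbf 1$ shows that, in weight $m\le n$, Tor is $K_m$, placed in degree $m$. ∎

## 3. Angles

All Hilbert spaces here are finite-dimensional. The number $c(A,B)$ is the least $c\ge0$ such that $\|p_Bx\|\le c\|x\|$ for all $x\in A$ orthogonal to $A\cap B$.

The ambient space is an orthogonal sum of lines and planes invariant under both $p_A$ and $p_B$. It follows that
$$c(A,B)=c(B,A)=c(A^\perp,B^\perp)<1,$$
and that $c(A,B)=0$ exactly when $p_A$ and $p_B$ commute.

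**Lemma 5.** *Let $A,B,D$ be subspaces such that $p_A$ and $p_D$ commute. Put $a=c(A,B)$ and $d=c(B,D)$.*

*(i) Both $c(A+B,D)^2$ and $c(A\cap B,D)^2$ are at most $d^2/(1-a^2)$.*

*(ii) If $a^2+d^2<1$, then $A\cap(B+D)=(A\cap B)+(A\cap D)$.*

*Proof.* (i) Let $z\in D$ be orthogonal to $(A+B)\cap D$. Then $p_Az=p_{A\cap D}z=0$ and $\|p_Bz\|\le d\|z\|$. Put $u=p_{A+B}z$, so that $p_Au=0$ and $p_Bu=p_Bz$.

The vector $u$ lies in $A^\perp$ and is orthogonal to $A^\perp\cap B^\perp$. Hence $\|p_{B^\perp}u\|\le a\|u\|$, and
$$(1-a^2)\|u\|^2\le\|p_Bu\|^2\le d^2\|z\|^2.$$
This is the bound for sums. Taking orthogonal complements gives the bound for intersections.

(ii) Let $x\in B\cap(A+D)$ be orthogonal to $B\cap A$ and to $B\cap D$. Since $p_{A+D}=p_A+p_D-p_Ap_D\le p_A+p_D$, we get
$$\|x\|^2\le\|p_Ax\|^2+\|p_Dx\|^2\le(a^2+d^2)\|x\|^2.$$
So $x=0$, and therefore $B\cap(A+D)=(B\cap A)+(B\cap D)$.

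Now let $y=b+z\in A$, with $b\in B$ and $z\in D$. Then $b\in B\cap(A+D)$, so $b=b_1+b_2$ with $b_1\in B\cap A$ and $b_2\in B\cap D$. Finally, $y-b_1=b_2+z\in A\cap D$. ∎

## 4. Proof of Theorem 1(a) and (b)

**Proof of (b).** Fix a space $H_m$ with $m\le n$. Choose $0<\theta<\pi/n$ such that every $c(L_i,L_{i+1})$ is at most $\kappa=1/(2\cos\theta)$. For $0\le k\le n-2$ put
$$a_k=\frac{\sin k\theta}{2\cos\theta\,\sin(k+1)\theta}.$$
Then $a_0=0$ and $a_{k+1}=\kappa^2/(1-a_k)$. For $k+l\le n-2$ we also have
$$1-a_k-a_l=\frac{\sin\theta\,\sin(k+l+2)\theta}{2\cos\theta\,\sin(k+1)\theta\,\sin(l+1)\theta}>0.\tag{4}$$

The projection onto a sum or intersection of some of the $L_i$ lies in the unital algebra generated by their projections. So anything formed in this way from $L_1,\dots,L_{j-1}$ commutes with anything formed from $L_{j+1},\dots,L_{m-1}$.

Apply Lemma 5(i) to the triples $(I_{j-1},L_j,L_{j+1})$ for increasing $j$, and to the triples $(D_{j+1},L_j,L_{j-1})$ for decreasing $j$. By induction,
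$$c(I_{j-1},L_j)^2\le a_{j-1},\qquad c(L_j,D_{j+1})^2\le a_{m-1-j}.$$
By (4), these two bounds have sum less than $1$. Lemma 5(ii) gives (3), and Proposition 4 finishes the proof. ∎

**Proof of (a).** Put $\kappa_0=\max(c(P),1/2)$, so that $\kappa_0<c_n$. We first show that $c(L_1,L_2)\le\kappa_0$ on every $W^{\otimes3}(X,Y)$, including those where $Y$ has several entries.

Decompose this space according to the set of leaves and the number of vertices above each root. The decomposition is orthogonal and is compatible with $L_1$ and $L_2$. By (2), each summand is the Hilbert tensor product of the spaces of its trees and a space recording how their levels are shuffled. Trees without vertices do not affect the angle. There are three cases.

*One tree with three vertices.* The cosine is at most $c(P)$ by definition.

*Three trees with one vertex each.* The group $S_3$ acts unitarily by permuting levels, and $L_i$ is the $(-1)$-eigenspace of $(i\ i{+}1)$. The cosine is $0$ on the trivial and sign representations, and $1/2$ on the two-dimensional one.

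*One tree with two vertices and one with a single vertex.* The summand is $T\otimes U\otimes\mathbb C^3$. Here $T=R\oplus R^\perp$ is a component of $F^{(2)}(E)$, the space $U$ accounts for the other trees, and the basis vector $e_j\in\mathbb C^3$ records the level of the single vertex.

- Over $R^\perp\otimes U$, the subspaces $L_1,L_2$ are given by the lines spanned by $e_1-e_2$ and $e_2-e_3$.
- Over $R\otimes U$, they are given by the planes $\langle e_1-e_2,e_3\rangle$ and $\langle e_2-e_3,e_1\rangle$, whose normals are $e_1+e_2$ and $e_2+e_3$.

In both cases the cosine is $1/2$.

Now let $p$ be the orthogonal projection onto $L\subset W^{\otimes2}$, and let $q$ be the one onto $L_1\cap L_2\subset W^{\otimes3}$. Both are bimodule maps, by invariance. By (1) and exactness, the projection onto $L_i\subset H_m$ is $p_i=1\otimes p\otimes1$, and the projection onto $L_i\cap L_{i+1}$ is $1\otimes q\otimes1$.

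If $|i-j|\ge2$, then $p_i$ and $p_j$ act on disjoint tensor factors, so they commute. By (1),
$$c(L_i,L_{i+1})=\|1\otimes(p_1p_2-q)\otimes1\|\le\kappa_0.$$
Hence (b) applies. ∎

## 5. Permutads, $\mathtt{Per}$-operads, and optimality

A permutad $A$ defines a coloured operad with only unary operations. Its colours are the finite subsets of $\mathbb N$. For $I\subsetneq J$, the space of operations from $I$ to $J$ is $A(|J\setminus I|)$. Composition along $I\subsetneq J\subsetneq K$ is the permutad product indexed by the ordered partition $(J\setminus I,K\setminus J)$.

A $1$-connected $\mathtt{Per}$-operad $\mathcal P$ defines a nonsymmetric operad coloured by the nonempty finite subsets of $\mathbb N$, which we then symmetrize. If $J=I_1\sqcup\dots\sqcup I_k$, its space of operations $(I_1,\dots,I_k)\to J$ is $\mathcal P(\alpha)$, where $\alpha$ is the surjection encoding this ordered partition. All other spaces are zero.

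By the formulas for free objects in [M, §§1, 5], both constructions preserve free objects, quadratic presentations, and bar and cobar complexes, component by component. So they preserve and reflect Koszulity, and Theorem 1 applies in Markl's setting.

**Proof of Theorem 1(c).** It suffices to find an ordinary quadratic algebra $\Lambda=T(V)/(Q)$ with the required properties, for the following reasons.

- Take the permutad generated by $V$ in arity one, with relations $Q\otimes\mathbb C[S_2]$. Its spaces $H_m$, their subspaces $L_i$, and its bar complex in weight $m$ are sums of $m!$ copies of those of $\Lambda$.
- Take the $\mathtt{Per}$-collection equal to $V$ at each surjection $\{1,\dots,r\}\to\{1,2\}$ that sends only $r$ to $2$, and equal to zero elsewhere. The second input of a generator is a singleton, so only left combs contribute to the free operad. Each nonzero component of weight $m$ is therefore $V^{\otimes m}$. Impose $Q$ in each nonzero component of weight two. The nonzero spaces $H_m$, their subspaces $L_i$, and the bar complexes are then those of $\Lambda$.

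We use the relations of the preprojective algebra of type $A_{n-1}$, whose failure to be Koszul is known [BBK]. Put $\theta=\pi/n$, $\delta=2\cos\theta>1$, and $u_i=\sin i\theta$. Let $V$ have an orthonormal basis $x_{ij}$, where $1\le i,j\le n-1$ and $|i-j|=1$. Let $Q$ be spanned by
$$q_i=\sum_{j}\sqrt{\frac{u_j}{\delta u_i}}\;x_{ij}x_{ji},\qquad 1\le i\le n-1.$$
These vectors are orthonormal, because $u_{i-1}+u_{i+1}=\delta u_i$.

The only nonzero inner products between the resulting orthonormal bases of $Q\otimes V$ and $V\otimes Q$ are
$$\langle q_i\otimes x_{ij},\,x_{ij}\otimes q_j\rangle=1/\delta .$$
So their Gram matrix is $1/\delta$ times a nonzero partial permutation matrix. The two subspaces therefore intersect in zero, and $c(\Lambda)=1/\delta=c_n$. In particular, the top bar homology vanishes in weights $\ge3$.

The relations preserve the property that a word is a path from $i$ to $j$. Such words therefore define direct summands of $\Lambda$ and of its bar complex. Let $h(t)$ be the matrix of Hilbert series of these summands of $\Lambda$, with constant term the identity matrix. The matrix of Euler characteristics of the corresponding bar summands is $h(t)^{-1}$.

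Suppose $\Lambda$ were Koszul in all weights $\le n$. Then
$$h(t)^{-1}\equiv 1-Mt+t^2\pmod{t^{n+1}},$$
where $M$ is the adjacency matrix of the path on $n-1$ vertices. Since $Mu=\delta u$, the coefficient of $t^n$ in $h(t)u$ would be
$$\frac{\sin(n+1)\theta}{\sin\theta}\,u=-u.$$
This is impossible, because $h$ has nonnegative coefficients and $u$ is positive. By (a), $\Lambda$ is Koszul in weights $\le n-1$. So it fails in weight $n$. ∎

## 6. Set operads

Let $O$ be a weight-graded set operad whose weight zero part is $\mathcal V$. It is the operad of basic morphisms of a graded Feynman category, whose general morphisms are forests of operations. Factorizations are always taken up to isomorphisms of the intermediate objects.

Let $\operatorname{Ch}(\varphi)$ be the set of *complete factorizations* of an operation $\varphi$, that is, its factorizations into morphisms of weight one. Two of them are *$i$-adjacent* if they agree after composing steps $i$ and $i+1$. We call $O$ *quadratic* if every $\operatorname{Ch}(\varphi)$ is nonempty and connected under these relations. This says exactly that $P=\mathbb C[O]$ is quadratic.

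The spaces $H_m$, their subspaces $L_i$, and the bar complex all split as sums over $\varphi$. The $\varphi$-summand of $H_m$ has basis $\operatorname{Ch}(\varphi)$. In it, $L_i$ is spanned by differences of $i$-adjacent factorizations. The bar complex is defined over $\mathbb Q$, so Koszulity over $\mathbb C$ implies Koszulity over every field of characteristic zero.

For $\varphi$ of weight three, $G(\varphi)$ has edge set $\operatorname{Ch}(\varphi)$. Its vertices on the two sides are the $1$-adjacency and $2$-adjacency classes. Let $w$ be a positive, isomorphism-invariant function on the generators. Give an edge $\gamma$ the weight
$$\mu(\gamma)=\frac{1}{|\operatorname{Aut}\gamma|}\prod_{x\text{ a generator in }\gamma}w(x).$$
Write $\mu(u)$ for the total weight at a vertex $u$, and $\mu(u,u')$ for the total weight of the edges joining $u$ to $u'$. Define $\lambda(\varphi)$ to be the second singular value of the matrix
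$$\Big(\mu(u,u')\big/\sqrt{\mu(u)\mu(u')}\Big)_{u,u'},$$
with rows and columns indexed by the two sides. If there is only one singular value, put $\lambda(\varphi)=0$.

**Proof of Corollary 2.** (1) Make the generators orthogonal, with $\|x\|^2=1/w(x)$. By formula (2), the factorizations are orthogonal and $\|\gamma\|^2=1/\mu(\gamma)$. So $f\mapsto\sum_\gamma f(\gamma)\mu(\gamma)\gamma$ is an isometry from $\ell^2(\operatorname{Ch}(\varphi),\mu)$ onto the $\varphi$-summand of $H_3$.

It identifies $L_i^\perp$ with the functions constant on $i$-adjacency classes. Since $G(\varphi)$ is connected, $L_1^\perp\cap L_2^\perp$ consists of the constants. The matrix above is the Gram matrix of the natural orthonormal bases of $L_1^\perp$ and $L_2^\perp$. Hence $c(P)=\sup_\varphi\lambda(\varphi)$, and Theorem 1(a) applies.

(2) Take $w=1$. For the four listed graphs, $\lambda$ equals $1/2$, $1/2$, $0$ and $\sqrt q/(q+1)$ respectively, where $q$ is the order of the plane.

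(3) Make $\operatorname{Ch}(\varphi)$ an orthonormal basis. Then $S_m$ acts unitarily, and $L_i$ is the $(-1)$-eigenspace of $(i\ i{+}1)$. Distant projections commute. Neighbouring subspaces have cosine at most $1/2$, by the computation for $S_3$ in §4. Theorem 1(b) applies. ∎

In a cubical Feynman category, $S_m$ acts freely and transitively on the complete factorizations of each morphism of weight $m$, compatibly with concatenation. As in [KW], hom-sets are finite. Compatibility says that $(i\ i{+}1)$ exchanges the two factorizations of the composite of steps $i,i+1$. So case 3 applies.

For the terminal permutad, $G(\varphi)$ is the hexagon formed by the six orders of adding three elements to a set. For the terminal $\mathtt{Per}$-operad, it is the hexagon formed by the six orders of performing three multiplications. Both therefore have $c(P)=1/2$.

### Example A: beyond characteristic-free methods

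Let $p\ge5$ be prime. The cyclic group $C_p$ acts on the Boolean lattice of subsets of $\mathbb Z/p$, freely except on the bottom and top elements. So the orbits of subsets and of inclusions form a graded category.

Every morphism except the longest one has the factorizations of a Boolean interval. The longest one has $(p-1)!$ complete factorizations, and they are connected under adjacency. Thus the category is quadratic and not cubical, and every $G(\varphi)$ is a hexagon. By Corollary 2 it is Koszul in characteristic zero.

The bar complex at the longest morphism is, up to a shift, the augmented chain complex of the free quotient $S^{p-2}/C_p$. This space has dimension greater than one and nonzero $H_1$ over $\mathbb F_p$. So the category is not Koszul in characteristic $p$.

### Example B: the commutative operad

Attach a positive integer *mass* to every colour, and require the output mass of an operation to be the sum of its input masses. This does not change the components of the bar complex. It is a pullback of the kind used in [M], and here it supplies more weightings.

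For the commutative operad, let $w$ be the output mass of the generator. These are the rates of the additive coalescent [Pi].

Take four inputs and rescale their total mass to $1$. Write $m_S$ for the mass of a set $S$ of inputs. A complete factorization first merges a pair $e$. It then forms either a triple $T\supset e$, with weight $m_em_T$, or the complementary pair $e'$, with weight $m_em_{e'}$.

A function $f$ of the first pair has $\|f\|^2=2\sum_em_e|f_e|^2$. Its projection onto the functions on the other side of $G(\varphi)$ has squared norm
$$\frac12\sum_T\Big|\sum_{e\subset T}m_ef_e\Big|^2+\frac12\sum_{\{e,e'\}}m_em_{e'}|f_e+f_{e'}|^2
=\frac12\Big|\sum_em_ef_e\Big|^2+\frac14\|f\|^2 .$$
The first term on the right vanishes when $f$ is orthogonal to the constants. So $\lambda=1/2$ for all masses.

### Example C: non-connected graphs

Consider the operad of nonempty, not necessarily connected graphs with legs, directed or undirected. Operads of this kind were shown to be Koszul by other methods in [St, KW2].

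The weight of a graph is $\#\text{vertices}-1+\#\text{edges}$. The generators merge two vertices or contract a loop. The operad is quadratic: contractions can be moved after mergers and reordered, and the commutative operad is quadratic.

Add masses as above. A merger with output mass $m$ gets $w=m$, and a loop contraction at mass $m$ gets $w=7^m$. In weight three, a graph with one vertex gives a uniformly weighted hexagon, and a graph with four vertices gives Example B. In the other cases we use the trace bound
$$\lambda^2\le\tau:=\sum_{u,u'}\frac{\mu(u,u')^2}{\mu(u)\mu(u')}-1 .$$

Let $m_{\rm tot}$ be the total mass. To an edge whose set of endpoints $S$ omits a vertex, attach the number $7^{m_S-m_{\rm tot}}\le1/7$, denoted $a$ or $b$. For a pair $e$ among three vertices, put $\nu_e=m_e/(2m_{\rm tot})$.

| Graph | Weights $\mu(\gamma)$, up to a common factor | $\tau$ |
|---|---|---|
| 2 vertices, no loop | $1,1$ | $0$ |
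| 2 vertices, one loop | $a,1,1$ | $\frac{a}{2(1+a)}$ |
| 2 vertices, two loops | $ab,ab,a,b,1,1$ | $\frac{a+b}{(1+a)(1+b)}$ |
| 3 vertices, edge joining 1 and 2 | $a\nu_{12},\nu_{12},\nu_{13},\nu_{23}$ | $\frac{(1-\nu_{12})a}{1+a}$ |
| 3 vertices, loop at 1 | $a\nu_e,\ y_e\nu_e,\ \nu_e$ for each pair $e$ | $\sum_e\frac{a\nu_e}{(a+y_e)(1+y_e)}$ |

In the last row, $y_{23}=a$ and $y_{1j}=7^{m_j}a$. The first four values of $\tau$ are at most $7/32$. Since $4(m_1+m_j)\le m_1(1+7^{m_j})$, the last is at most
$$\frac{m_2+m_3}{4m_{\rm tot}}+\sum_{j=2,3}\frac{m_1+m_j}{2m_{\rm tot}(1+7^{m_j})}\le\frac14.$$
So Corollary 2(1) applies.

## 7. The hidden nestohedra

A *connected building set* $\mathcal B$ on $[n]$ is a family of nonempty subsets that contains $[n]$ and all singletons, and is closed under unions of intersecting members. The maximal members contained in a set $Y$ partition $Y$; call them its *components*.

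A *nested set* is a subfamily $\mathcal N\subset\mathcal B$ containing $[n]$ such that any two members are comparable or disjoint, and no union of two or more pairwise disjoint members lies in $\mathcal B$.

We use the following theorem [Po, §7], [FS]. There is a simple polytope of dimension $n-1$, the *nestohedron* of $\mathcal B$, whose nonempty faces are the nested sets ordered by reverse inclusion. The face $\mathcal N$ has dimension $n-|\mathcal N|$.

**Proof of Theorem 3.** In this proof, factorizations are read from the leaves to the root.

*Step 1: the building set.* Label the steps of one complete factorization of $\varphi$ by $[n]$. The free transitive action identifies $\operatorname{Ch}(\varphi)$ with the orderings of $[n]$.

Given $Y\subset[n]$, choose an ordering that begins with $Y$. Its first $|Y|$ steps form a forest, whose trees partition $Y$ into *blocks*. This partition does not depend on the ordering. Indeed, exchanging two consecutive parallel steps only interchanges their levels. Exchanging two connected steps replaces them by two connected steps with the same inputs and output.

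Let $\mathcal B$ consist of the sets with exactly one block. Each block of $Y$ lies in $\mathcal B$, since its steps can be moved to the front by interchanges. If $Y\subset Z$, each block of $Y$ lies in a block of $Z$. It follows that $\mathcal B$ is a connected building set, and that the components of $Y$ are its blocks.

*Step 2: factorization trees are nested sets.* Factorizations of $\varphi$ into $r$ morphisms of positive weight correspond to orbits of Young subgroups on $\operatorname{Ch}(\varphi)$. So they correspond to ordered partitions $(J_1,\dots,J_r)$ of $[n]$.

Such a factorization has one vertex on each level exactly when each $J_i$ lies in a single component $N_i$ of $J_1\cup\dots\cup J_i$. The sets $N_i$ then form a nested set, by maximality of components. Conversely, list a nested set as $N_1,\dots,N_r$ in any order compatible with inclusion. Then $J_i=N_i\setminus(N_1\cup\dots\cup N_{i-1})$ defines such a factorization.

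Levels $i$ and $i+1$ are parallel exactly when $N_i\cap N_{i+1}=\emptyset$, and interchanging them exchanges $N_i$ and $N_{i+1}$. Forgetting the levels, we obtain a bijection between factorization trees of $\varphi$ and nested sets. Contracting an edge deletes one member.

The vertices of a factorization tree carry distinct canonical labels $N_i$, so its automorphisms fix every vertex. They also fix the complete factorizations of each vertex. This is because, by freeness, these inject into $\operatorname{Ch}(\varphi)$ once a levelling and complete factorizations of the other vertices are chosen. In fact the product of these sets over all vertices injects. So taking coinvariants causes no identifications or cancellations below.

*Step 3: the minimal model.* By Step 2, $(BP)_\varphi$ is a shift of the augmented chain complex of the simplicial sphere dual to the nestohedron. So $P^{¡}_\varphi$ is the line spanned by its fundamental class, in which every maximal tree has a nonzero coefficient.

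Consequently $\Omega(P^{¡})_\varphi$ has one basis vector for each face $\mathcal N$, in degree $n-|\mathcal N|$. In the differential of a generator, every two-vertex tree has a nonzero coefficient, because it is refined by a maximal tree. By the Leibniz rule, the differential of any face is supported exactly on its facets.

The augmentation to $\mathbb C\varphi$ is nonzero on each vertex of the polytope. Rescale the vertices so that it takes the value $1$. Inductively, the differential of a face is a nonzero reduced cycle on its boundary sphere, hence a nonzero multiple of its cellular boundary. Rescaling that face makes the two equal. This gives the required isomorphism. (Compare the orientation lemma in [BMO].)

*Step 4: every connected building set occurs.* Given $\mathcal B$, take as colours the members of $\mathcal B$ and new symbols $x_1,\dots,x_n$. For $Z\in\mathcal B$ and $Y\subsetneq Z$, introduce one operation $(Y,Z)$ of weight $|Z\setminus Y|$. Its output is $Z$. Its inputs are the components of $Y$ and the $x_i$ with $i\in Z\setminus Y$, in any order.

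Substituting $(Y',Z')$ at a component $Z'$ of $Y$ gives $((Y\setminus Z')\cup Y',Z)$. Together with identities, this defines a set operad.

The factorizations of $(Y,Z)$ are the chains of subsets from $Y$ to $Z$. So the factorizations of any forest are the ordered partitions of its inputs of type $x_i$. Permuting the parts makes the associated Feynman category cubical. The building set of the operation $(\emptyset,[n])$ is $\mathcal B$. ∎

For the terminal permutad, $\mathcal B$ consists of all nonempty subsets, and the polytope is the permutohedron. For the terminal $\mathtt{Per}$-operad, $\mathcal B$ consists of the intervals, and the polytope is Markl's hidden associahedron.

## References

- [BBK] S. Brenner, M. Butler, A. King, *Periodic algebras which are almost Koszul*, Algebr. Represent. Theory 5 (2002).
- [BM] M. Batanin, M. Markl, *Koszul duality for operadic categories*, Compositionality 5 (2023); arXiv:2105.05198.
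- [BMO] M. Batanin, M. Markl, J. Obradović, *Minimal models for graph-related (hyper)operads*, arXiv:2002.06640.
- [DJ] J. Dymara, T. Januszkiewicz, *Cohomology of buildings and their automorphism groups*, Invent. Math. 150 (2002).
- [DK] V. Dotsenko, A. Khoroshkin, *Gröbner bases for operads*, Duke Math. J. 153 (2010).
- [F] B. Fresse, *Koszul duality of operads and homology of partition posets*, Contemp. Math. 346 (2004).
- [FNW] M. Fannes, B. Nachtergaele, R. Werner, *Finitely correlated states on quantum spin chains*, Comm. Math. Phys. 144 (1992).
- [FS] E. M. Feichtner, B. Sturmfels, *Matroid polytopes, nested sets and Bergman fans*, Port. Math. 62 (2005).
- [G] H. Garland, *$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups*, Ann. of Math. 97 (1973).
- [GO] Z. Grinbaum-Reizes, I. Oppenheim, *Curvature criterion for vanishing of group cohomology*, arXiv:1912.05839.
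- [K] M. Kassabov, *Subspace arrangements and property T*, Groups Geom. Dyn. 5 (2011).
- [KW] R. Kaufmann, B. Ward, *Koszul Feynman categories*, arXiv:2108.09251.
- [KW2] R. Kaufmann, B. Ward, *Schwarz modular operads revisited*, preprint (2024).
- [LLO] J. Leake, K. Lindberg, S. Oveis Gharan, *Optimal trickle-down theorems for path complexes via C-Lorentzian polynomials*, preprint (2025).
- [LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.
- [M] M. Markl, *Permutads via operadic categories, and the hidden associahedron*, arXiv:1903.09192.
- [Pi] J. Pitman, *Coalescent random forests*, J. Combin. Theory Ser. A 85 (1999).
- [Po] A. Postnikov, *Permutohedra, associahedra, and beyond*, Int. Math. Res. Not. (2009).
- [PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, AMS, 2005.
- [St] K. Stoeckl, *Koszul operads governing props and wheeled props*, arXiv:2308.08718.
- [V] B. Vallette, *Homology of generalized partition posets*, arXiv:math/0405312.
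- [W] B. Ward, *Massey products for graph homology*, Int. Math. Res. Not. (2022).
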